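\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cG{{\mathcal G}}
\def\cB{{\mathfrak B}}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\bp{{\mathbf p}}
\def\mult{{\rm mult}}
\def\res{{\rm Res}}
\def\card{{\rm Card}}
\def\Ot{\widetilde O}
\newcommand{\head}[1]{\begin{center}{\sf #1}\end{center}}
\newcommand{\step}[1]{\par\smallskip\noindent{\sf [Step #1]}}

\begin{document}

\title{Computing All the Singularities of a Rational Surface in Almost Optimal Time}
\author{Claude}
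\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a parametrization $\cP$ of degree $d$ of a surface $\cS\subset\PP^3$ of degree $\delta$, an algorithm of P\'erez-D\'{\i}az, Sendra and Villarino classifies the parameter values, other than base points, by the multiplicity of their images. We give a Monte Carlo algorithm that does this and also finds the singular points that $\cP$ does not reach, with their multiplicities. Nothing is assumed about the base points, the properness of $\cP$ or the characteristic. Over a fixed finite field the first task takes $O((d\delta)^{2+\varepsilon})$ bit operations, and both together take $O(d^{6+\varepsilon})$. Over $\Q$, for coefficients of $\tau\ge d$ bits, they take $O((d^{11}\tau)^{1+\varepsilon})$. These exponents match the worst-case size of the dense output.
\end{abstract}

\section{Introduction}\label{sec-intro}

Surfaces in geometric modeling usually come with a parametrization. One wants to know where such a surface is singular, with what multiplicity, and for which parameter values. In characteristic zero, P\'erez-D\'{\i}az, Sendra and Villarino \cite{PSV} gave an algorithm that splits the parameter plane, minus the base points, according to the multiplicity of the image. They do not estimate its cost, and they note that it does not find singular points outside the image of the parametrization. These can be the only singular points (Example \ref{ex-cone}).

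Other approaches use syzygies. Chen and Wang \cite{CW} relate multiplicities to moving planes, and Jia, Chen and Yao \cite{JCY} use moving planes to compute the singularities and their orders. Botbol, Bus\'e and Chardin \cite{BBC} describe the multiple-point loci of a birational parametrization by Fitting ideals, when the base locus is locally a complete intersection. Under a hypothesis on the base locus, the missing points can be covered by further parametrizations \cite{CSSV}. We know of no bound close to the size of the answer for any of these methods. In this paper we prove such a bound for the following problem.

\medskip
\noindent\underline{\sf Problem statement}
\begin{itemize}
\item The input is $\cP=(p_1:p_2:p_3:p_4)$, where the $p_i(t,s,v)$ are forms of degree $d\ge2$ without a common factor, and the closure $\cS$ of the image is a surface. We write $\delta=\deg\cS\le d^2$.
\item The output is, for every $k\geq 2$, the set of all points of multiplicity $k$ of $\cS$, and the set of parameter values that are mapped to them.
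\end{itemize}

Points are taken over the algebraic closure $\K$ of the ground field. Let $\cB$ be the finite set of base points, let $U=\PP^2\setminus\cB$, and let $\cG\subset\PP^2\times\PP^3$ be the closure of the graph of $\cP$. For $b\in\cB$ put $M(b)=\{A\mid (b,A)\in\cG\}$, and put $M=\bigcup_b M(b)$. Then $M$ is empty or a curve, and $\cS=\cP(U)\cup M$ (Lemma \ref{lem-M}). We write $\mult(A)$ for the multiplicity of $\cS$ at $A$, and $\mult(a)=\mult(\cP(a))$ for $a\in U$.

\begin{definition}
For $k\ge2$, $C_k\subset\PP^2$ is the union of the irreducible curves whose general point has multiplicity $k$, and $E_k$ is the set of points of $U\setminus C_k$ of multiplicity $k$. For $k\ge1$, $M_k$ is the union of the components of $M$ whose general point has multiplicity $k$, and $T_k$ is the set of points of $M\setminus M_k$ of multiplicity $k$.
\end{definition}

Multiplicity is upper semicontinuous. Hence $E_k$ and $T_k$ are finite, and for $k\ge2$
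\begin{align*}
\{a\in U\mid \mult(a)\ge k\}&=\bigcup_{j\ge k}\big((C_j\cap U)\cup E_j\big),\\
\{A\in\cS\mid \mult(A)\ge k\}&=\bigcup_{j\ge k}\big(\cP(C_j\cap U)\cup\cP(E_j)\cup M_j\cup T_j\big).
\end{align*}
So the $C_k,E_k$ give the decomposition of \cite{PSV}, and the $M_k,T_k$ complete it. We return the $C_k$ by reduced equations and the other sets by univariate representations, in randomly chosen coordinates (see Section \ref{sec-notation}).

\begin{theorem}\label{th-main}
For every $\varepsilon>0$ there are randomized algorithms, correct with probability at least $3/4$, with the following bit complexities.
\begin{enumerate}
\item Over $\F_q$, all the $C_k,E_k$ are computed in $O((d\delta)^{2+\varepsilon}(\log q)^{1+\varepsilon})$.
\item Over $\F_q$, all the $M_k,T_k$ are computed in $O(d^{6+\varepsilon}(\log q)^{1+\varepsilon}+d^{4+\varepsilon}(\log q)^{2+\varepsilon})$.
\item Over $\Q$, for integer coefficients of at most $\tau$ bits, all the $C_k,E_k,M_k,T_k$ are computed in $O((d^{11}(\tau+d))^{1+\varepsilon})$.
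\end{enumerate}
\end{theorem}

Example \ref{ex-sharp} shows that, in every characteristic, $E_3$ alone can have $(\frac12-o(1))d^2\delta^2$ points. This happens for $\delta=d^2$ and also for $\delta$ much smaller than $d$. Over $\Q$, the polynomial representing $E_3$ can have degree $\Omega(d^6)$ and height $\Omega(d^5\tau)$.

Unlike \cite{PSV}, we do compute the implicit equation $F$, since this turns out to fit within the bound (1). The main difficulty comes afterwards. Substituting $\cP$ in the derivatives of $F$ gives up to $d^2$ systems of degree up to $d^3$, one for each $k$. For a single pair of equations of this size, the classical resultant algorithm takes about $d^9$ field operations, and the expected bound of \cite{BLM} over $\Q$ is about $d^{14}(\tau+d)$. We use the fact that a curve of multiplicity $k$ occurs at least $k-1$ times in a polar curve. It is therefore short enough for us to expand $F$ to order $k$ along it. All these expansions together have size $O(d^2\delta^2)$, and they merge into one bivariate system whose solutions contain every $E_k$. We then read the curves $M(b)$ off a resultant and treat them in the same way.

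The computational engine is the multipoint evaluation of Kedlaya and Umans \cite{KU}. Its use for bivariate systems goes back to \cite{PS,HL,Vi}.

Section \ref{sec-notation} fixes the conventions. Section \ref{sec-finite} deals with finite sets of points and with the implicit equation. Sections \ref{sec-plane}, \ref{sec-base} and \ref{sec-Q} prove the three parts of Theorem \ref{th-main}; the first is also extended to surfaces in $\PP^n$. Section \ref{sec-alg} lists the steps of the algorithm and gives the examples.

\section{Notation, general assumptions and strategy}\label{sec-notation}

We use affine coordinates $(t,s)$ on $v=1$ and $(x,y,z)=(x_1,x_2,x_3)$ on $x_4=1$. We write $\bp=(p_1,\ldots,p_4)$. The irreducible form defining $\cS$ is $F$, and $f=F(x,y,z,1)$. Zero sets are denoted by $V(\cdot)$. For $b\in\cB$, let $\mu_b$ be the least order of vanishing of the $p_i$ at $b$.

\begin{lemma}\label{lem-M}
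We have $\cS=\cP(U)\cup M$. Each $M(b)$ has pure dimension one and degree at most $\mu_b$, and $\sum_b\mu_b^2\le d^2$. If a plane $\ell=0$ contains no component of $M$, then every point of $M(b)$ on it is the limit of $\cP$ along a branch at $b$ of the curve $\ell(\bp)=0$.
\end{lemma}
\begin{proof}
The irreducible surface $\cG$ maps onto $\cS$, and over $U$ it is the graph of $\cP$. This gives the first claim. On $\cG\cap\{x_i\ne0\}$ the preimage of $\cB$ is the zero set of $p_i$, so it has pure dimension one.

Let $A\in M(b)$ with $\ell(A)=0$. Then $(b,A)$ lies on a curve in $\cG\cap\{\ell=0\}$, and by hypothesis this curve is not contained in the preimage of $\cB$. Its projection to $\PP^2$ provides the branch.

A general $\ell(\bp)$ has multiplicity $\mu_b$ at $b$, hence at most $\mu_b$ branches there, so $\deg M(b)\le\mu_b$. B\'ezout's theorem for two such curves gives $\sum\mu_b^2\le d^2$.
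\end{proof}

\head{Representation of the output}

A finite set in $\K^n$ is {\sf represented} by a monic squarefree polynomial $\chi(u)$ and polynomials $\psi_1,\ldots,\psi_n$ modulo $\chi$, such that $\psi$ maps the roots of $\chi$ bijectively onto the set. The representation is {\sf normalized} if $\psi_1=u$. We return $E_k$ and $T_k$ in normalized form, with each $\psi_i$, $i\ge2$, replaced by $\psi_i\chi'\bmod\chi$.

Let $Z\subset\PP^3$ be a reduced curve of degree $e$ that misses the line $x_1=x_4=0$. Evaluate its Chow form at the planes $x_1-xx_4$ and $Yx_4-x_2-\lambda x_3$, and scale the result to be monic in $Y$. We obtain a polynomial $\Phi_Z(x,Y,\lambda)$, of degree $e$ in $Y$, total degree $e$ in $(x,Y)$ and degree at most $e$ in $\lambda$. For all $c\in\K$,
\begin{equation}\label{eq-chow}
\Phi_Z(c,Y,\lambda)=\prod_{A\in Z\cap\{x=c\}}\big(Y-y(A)-\lambda z(A)\big)^{i_A},
\end{equation}
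where the $i_A\ge1$ are the intersection multiplicities. Put
\[h_Z=\Phi_Z(x,y,0),\qquad W_Z=-\partial_\lambda\Phi_Z(x,y,0).\]
By (\ref{eq-chow}), $V(h_Z)$ is the projection of the affine part of $Z$. Above a point of $V(h_Z)$ with $\partial_yh_Z\neq0$ there is exactly one point of $Z$, and it has $z=W_Z/\partial_yh_Z$. We return $M_k$ as the pair $(h_{M_k},W_{M_k})$.

\head{General assumptions}

Until Section \ref{sec-Q} the ground field is $\F=\F_q$. To call a tuple of scalars {\sf general} is to require that it is not a zero of a certain nonzero polynomial over $\K$ of degree $d^{O(1)}$. This polynomial may depend on $\cP$ and on the other tuples. We use $d^{O(1)}$ tuples, with entries drawn independently from a set of $L$ elements. By the Schwartz--Zippel lemma, all the requirements hold with probability $1-d^{O(1)}/L$. We assume that $q$ exceeds a large enough constant power of $d$. Otherwise we compute, and return the output, over an extension of degree $O(\log d)$.

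We first make general linear changes of coordinates in $\PP^2$ and in $\PP^3$. Then the following hold, where $b=(t_b,s_b)$.
\begin{itemize}
\item[(G1)] The sets $\cB$ and $E_k$ are affine, and $t$ is injective on each of them. Also $p_4(0,1,0)\ne0$, and $\gcd_i p_i(t_b,s)=(s-s_b)^{\mu_b}$ for $b\in\cB$.
\item[(G2)] The polynomial $f$, suitably scaled, is monic of degree $\delta$ in $z$, and $\partial_zf\ne0$. The forms $p_1,p_4$ are coprime. The line $x_1=x_4=0$ misses $M$ and the closures of the images of the lines $t=t_b$.
\item[(G3)] Some plane $x=c$ meets $M$ in $\deg M$ points with distinct $y$-coordinates. Each $T_k$ is affine, $x$ is injective on it, and $h_{M_k}$ has no zero on it.
\end{itemize}
Indeed, each condition excludes the vanishing of a resultant, or the incidence or tangency of a point, line or plane with one of $d^{O(1)}$ varieties of degree $d^{O(1)}$. For example, the last one says that $(0:0:1:0)$ is outside the cones over $M_k$ with vertices in $T_k$.

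A computation {\sf costs} $O^*(n)$ if, for every fixed $\varepsilon>0$, it can be done in $O(n\,d^\varepsilon(\log q)^{1+\varepsilon})$ bit operations. All our sizes $n$ are $d^{O(1)}$. The symbol $\Ot$ hides logarithmic factors. We use freely the softly linear algorithms of \cite{GG} for products, division, remainder trees, univariate gcds and resultants, Pad\'e approximation, Hensel lifting, and evaluation and interpolation on grids. Linear substitutions in ternary forms reduce to Taylor shifts, and are softly linear too.

If the characteristic $p$ is at most $d^{O(1)}$, we also need $p$-th roots, for instance to take squarefree parts. In $\F=\F_p[\zeta]$ they cost $O^*(1)$. The $p$-th root of $a(\zeta)$ is $a(\zeta^{q/p})$, and $\zeta^{q/p}$ is obtained from $\zeta^p$ by $O(\log\log q)$ modular compositions, each almost linear \cite{GS,KU}. Extensions of $\F$ are given as $\F'=\F[y_0]/(\beta)$ with $\beta$ irreducible.

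\head{Strategy}

For a nonzero vector $A\in\K^4$ we write $\mult(A)$ for the multiplicity of the corresponding point. Once $F$ is known, we use only two properties of it, both immediate from Taylor's formula.
\begin{itemize}
\item[(F1)] For every $w\in\K^4$, the polynomial $F(X+\xi w)$ in $(X,\xi)$ vanishes at $(A,0)$ to order at least $\mult(A)$.
\item[(F2)] For a given $A$ and general $w$, the order of $F(A+\xi w)$ in $\xi$ equals $\mult(A)$.
\end{itemize}
We first classify the points of a finite set, at a cost governed by the sum of their multiplicities. Next we classify the points of a curve. Finally we apply this to a polar curve in the parameter plane, and to the curves $M(b)$.

\section{The multiplicities of a finite set}\label{sec-finite}

The statements up to Corollary \ref{cor-two} adapt known techniques \cite{BSS,KU,PS,HL,Vi}. We prove them because we need them for non-reduced algebras, in all characteristics, and for many algebras at once. They rest on the following result.

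\begin{theorem}[{\cite[Sections 4 and 7]{KU}}]\label{th-KU}
Fix $m$ and $\varepsilon>0$. A polynomial over $\F_q$ in $m$ variables, of degree less than $D$ in each, can be evaluated at $n$ given points of $\F_q^m$ in $O((D^m+n)^{1+\varepsilon}(\log q)^{1+\varepsilon})$ bit operations. The transpose of this linear map can be applied within the same bound.
\end{theorem}

An {\sf algebra of size $n$} is a quotient $R=\F[y_1,\ldots,y_r]/I$, with $r\le4$, together with a linear normal form $\nu$ modulo $I$. We require that the values of $\nu$ have degree less than $n_i$ in $y_i$, where $\prod n_i=n$. We also require that, on polynomials of degrees less than $\kappa n_i$, the map $\nu$ is computed by a linear straight-line program that can be built and run in $\Ot(\kappa^{O(1)}n)$ operations.

By fast division in one variable after another, the quotient by a monic triangular set is such an algebra, and its size is its dimension. We need one more kind.

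\begin{lemma}\label{lem-ci}
Let $g,h\in\F'[t,s]$ have total degrees $n_1,n_2\le n$ and no common zero at infinity, and let $g$ be monic of degree $n_1$ in $s$. Then $\F'[t,s]/(g,h)$ is an algebra of size $O([\F':\F]n^2)$.
\end{lemma}
\begin{proof}
Put $s=t\sigma$, $g=t^{n_1}\tilde g(1/t,\sigma)$ and $h=t^{n_2}\tilde h(1/t,\sigma)$. The polynomials $\tilde g(0,\sigma)$ and $\tilde h(0,\sigma)$ are coprime. So $\tilde h$ is a unit of $\F'[[1/t]][\sigma]/(\tilde g)$, and $h$ is a unit of $\F'((1/t))[s]/(g)$.

For a polynomial $a$, write $a/h=\sum_{i<n_1}c_i(t)s^i$ in the latter ring. Let $\lfloor a/h\rfloor$ be obtained by keeping the polynomial part of each $c_i$, and set
\[\nu(a)=(a-h\lfloor a/h\rfloor)\bmod g.\]
This map is linear, preserves classes modulo $(g,h)$, and vanishes on $(g,h)$. Since $\nu(a)=h\,(a/h-\lfloor a/h\rfloor)\bmod g$, and reduction by $g$ does not raise total degrees, $\nu(a)$ has total degree less than $2n$. If $\deg a=O(\kappa n)$, then $O(\kappa n)$ terms in $1/t$ of $1/\tilde h$ suffice. Newton iteration finds them. The remaining steps are multiplications and divisions by fixed polynomials.
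\end{proof}

\begin{lemma}\label{lem-eval}
Let $R_1,R_2,\ldots$ be algebras of total size $n$, and let $\alpha_i\in R_i^m$ with $m\le4$. Let $Q\in\F[X_1,\ldots,X_m]$ have degree less than $D_l$ in $X_l$.
\begin{enumerate}
\item Computing all the $Q(\alpha_i)$ costs $O^*(n+\prod D_l)$. So does the transpose of the map $Q\mapsto(Q(\alpha_i))_i$.
\item If $Q$ is a form of degree $\delta$ in four variables, computing all the $Q(\alpha_i)$ costs $O^*(n+\delta^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $D=\lceil d^\eta\rceil$, with $\eta>0$ small and fixed. Writing exponents in base $D$ turns $Q$ into a polynomial $\tilde Q$ in the quantities $X_l^{D^j}$. It has boundedly many variables, degree less than $D$ in each, and at most $D^4\prod D_l$ possible monomials.

Compute the normal forms of these powers of the coordinates of $\alpha_i$. Their substitution in $\tilde Q$, without reduction, is a polynomial determined by its values on a grid of $O(D^4\,{\rm size}(R_i))$ points. One application of Theorem \ref{th-KU} gives the values on all the grids. We interpolate and apply $\nu$. These last two steps are linear programs, so they can be transposed at the same cost \cite[Theorem 13.20]{BCS}. As $\eta$ is arbitrary, (1) follows.

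(2) Group the monomials of $Q$ by the carries that occur when their four exponents are added in base $D$. There are boundedly many groups. The part of $\tilde Q$ coming from one group is homogeneous in each quadruple $(X_1^{D^j},\ldots,X_4^{D^j})$. At a point over $\F$, each quadruple is zero or can be scaled to have an entry $1$. So we need only evaluate boundedly many polynomials, each with at most $D^3(\delta+1)^3$ possible monomials.
\end{proof}

In particular, we can evaluate a polynomial on a represented finite set, and separate by a gcd the points where it vanishes. We call this {\sf filtering}.

\begin{lemma}\label{lem-solve}
With $R_i$, $\alpha_i$ and $n$ as above, let $Z\subset\K^m$ be the set of the values of the $\alpha_i$ at the $\K$-points of the $R_i$. A representation of $Z$ can be computed at cost $O^*(n)$. It can be normalized if the first coordinate is injective on $Z$.
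\end{lemma}
\begin{proof}
Regard the $\alpha_i$ as one point $(a_1,\ldots,a_m)$ over $R=\prod R_i$. Let $\theta=\sum\lambda_la_l$ with $\lambda$ general, so that $\theta$ separates the points of $Z$. In a local factor of $R\otimes\K$, a bar will denote the nilpotent part of an element.

Suppose first that the characteristic exceeds $n$. In a local factor, let $e\le n$ be least such that $(\sum\Lambda_l\bar a_l)^e=0$ for indeterminates $\Lambda_l$. Differentiating in $\Lambda_l$, and using that $\lambda$ is general, we get
\begin{equation}\label{eq-nil}
\bar\theta^{\,e-1}\ne0,\qquad \bar a_l\,\bar\theta^{\,e-1}=0\quad\text{for all }l.
\end{equation}
For a general linear form $\ell$ on $R$ and $a\in R$, consider the rational function
\[\rho_a(u)=\ell\Big(\frac a{u-\theta}\Big)=\sum_{j\ge0}\ell(a\theta^j)u^{-j-1}.\]
Fix $A\in Z$, and let $e$ be the largest exponent among the local factors over $A$. Let $\omega\ne0$ be the element equal to $\bar\theta^{\,e-1}$ in those factors and to zero in the others. By (\ref{eq-nil}), $\rho_1$ and $\rho_{a_l}$ have poles of order at most $e$ at $\theta(A)$. Their coefficients of order $e$ are $\ell(\omega)\neq0$ and $A_l\,\ell(\omega)$. Hence $Z$ is represented by the squarefree part $\chi$ of the denominator of $\rho_1$, together with the reduced fractions $\rho_{a_l}/\rho_1$ modulo $\chi$.

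The contribution of $R_i$ to $\rho_a$ is recovered by Pad\'e approximation from its first $2\,{\rm size}(R_i)$ coefficients. These are obtained by applying the transpose of $Q\mapsto Q(\theta)$ to the linear form $\ell(a\,\cdot\,)$, as in Lemma \ref{lem-eval}. We add the contributions along a binary tree. The total cost is $O^*(n)$.

If the characteristic $p$ is at most $n$, choose $j$ with $n\le p^j\le n^2$ and replace each $a_l$ by $a_l^{p^j}$. The nilpotent parts disappear, so (\ref{eq-nil}) holds with $e=1$. We proceed as before, and take $p^j$-th roots of the coefficients of the result.

To normalize, repeat the computation in the reduced algebra $\F[u]/(\chi)$ with $\theta=\psi_1$. Again $e=1$.
\end{proof}

\begin{corollary}\label{cor-two}
Let $g,h\in\F'[t,s]$ be coprime, of degree at most $n$. The set of all $(y_0,t,s)$ with $\beta=g=h=0$ can be computed at cost $O^*([\F':\F]n^2)$.
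\end{corollary}
\begin{proof}
After a general projective change of coordinates, Lemmas \ref{lem-ci} and \ref{lem-solve} apply. We transform the solutions back and discard those at infinity.
\end{proof}

\head{Computation of the implicit equation}

\begin{theorem}\label{th-impl}
The form $F$ can be computed at cost $O^*(d^2\delta^2)$.
\end{theorem}
\begin{proof}
Let $(x_0,y_0)$ be general. By (G2), the discriminant of $f$ in $z$ is nonzero, so $f(x_0,y_0,z)$ has $\delta$ distinct roots. The points of $\cS$ that are not images of affine parameters lie on $M$ or on the image of the line $v=0$. By Lemma \ref{lem-M} they are contained in a curve of degree at most $d^2+d$, which the line $x=x_0$, $y=y_0$ misses.

The map $(p_1/p_4,p_2/p_4)$ is dominant, so $\res_s(p_1-xp_4,p_2-yp_4)\ne0$. Hence $p_1-x_0p_4$ and $p_2-y_0p_4$ are coprime. We compute their common zeros and filter out those with $p_4=0$. The values of $p_3/p_4$ at the remaining ones are exactly the roots of $f(x_0,y_0,z)$. So Lemma \ref{lem-solve} gives this polynomial, and with it $\delta$, at cost $O^*(d^2)$. We repeat on a general $(\delta+1)\times(\delta+1)$ grid and interpolate.
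\end{proof}

\head{Computation of the multiplicities}

From now on $F$ is known. Note that $\delta^3\le d^2\delta^2$.

\begin{lemma}\label{lem-mult}
For $i=1,2,\ldots$ let $\chi_i\in\F_i[u]$ be monic and squarefree, where $\F_i$ is an extension of $\F$. Let $\varphi_i\in(\F_i[u]/(\chi_i))^4$ define a point of $\cS$ at each root of $\chi_i$. All the $\chi_i$ can be split into factors according to the multiplicity of this point, at cost $O^*(\delta^3+\Sigma)$, where
\[\Sigma=\sum_i[\F_i:\F]\sum_{\chi_i(u)=0}\mult(\varphi_i(u)).\]
\end{lemma}
\begin{proof}
Choose $w$ general, so that (F2) holds at all these points. We work in rounds $j=1,2,\ldots$. Let $\chi_{ij}$ be the factor of $\chi_i$ not classified before round $j$. By Lemma \ref{lem-eval}(2) we compute, for all $i$ together,
\[F(\varphi_i+\xi w)\in\F_i[u,\xi]/(\chi_{ij},\xi^{2^j}).\]
Successive gcds of $\chi_{ij}$ with the coefficients of $1,\xi,\xi^2,\ldots$ classify the roots of multiplicity less than $2^j$. A root of multiplicity $k$ takes part in round $j$ only if $2^j\le2k$. So there are $O(\log 2\delta)$ rounds, and the algebras used in all of them have total size at most $4\Sigma$.
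\end{proof}

\section{Computing the singularities in the parameter plane}\label{sec-plane}

\head{Multiplicities along a curve}

Let $g\in\F'[t,s]$ be monic in $s$, with $\deg_sg=\deg g$ and nonzero discriminant in $s$. Let $\varphi\in\F'[t,s]^4$ be nonzero outside a finite subset of $V(g)$, and suppose that it maps the rest of $V(g)$ into $\cS$. Write $g=\prod_jg_j$, where the monic factor $g_j$ collects the components on which $\mult\circ\varphi$ has generic value $j$.

\begin{theorem}\label{th-curve}
Let $N$ be an integer such that
\[\deg g\le N,\qquad \delta\deg\varphi\le N,\qquad \sum_j(j+1)\deg g_j\le3N.\]
At cost $O^*(\delta^3+[\F':\F]N^2)$ one can compute all the $g_j$, and a polynomial $H$ of degree at most $2N$, coprime to $g$, with the following properties.
\begin{enumerate}
\item If $g_j(a)=0$, $\varphi(a)\ne0$ and $\mult(\varphi(a))>j$, then $H(a)=0$.
\item The sum of $\mult(\varphi(a))$ over the points $a\in V(g,H)$ with $\varphi(a)\ne0$ is at most $6N^2$.
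\end{enumerate}
When several pairs $(g,\varphi)$ are treated together, the term $\delta^3$ is paid only once.
\end{theorem}
\begin{proof}
Choose $w$ general and write
\[F(\varphi+\xi w)=\sum_jG_j(t,s)\,\xi^j,\qquad \deg G_j\le N.\]
Applying (F2) at one general point of each component shows that $G_j$ is coprime to $g_j$. By (F1), wherever $\varphi(a)\ne0$,
\begin{equation}\label{eq-ord}
{\rm ord}_a\,G_j\ \ge\ \mult(\varphi(a))-j.
\end{equation}
Define
\[H=\sum_j\,(G_j\bmod g_j)\,\frac g{g_j},\]
with remainders taken in $s$. Taking remainders does not raise total degrees, so $\deg H\le2N$. Modulo $g_j$ we have $H\equiv G_j\,g/g_j$. Hence $H$ is coprime to $g$, and (1) follows from (\ref{eq-ord}).

For (2), the curve $V(g_j)$ contains at most $2N\deg g_j$ zeros of $H$. By (\ref{eq-ord}), at each of them $\mult(\varphi(a))$ is at most $j$ plus the intersection multiplicity of $g_j$ and $G_j$ at $a$. These intersection multiplicities add up to at most $N\deg g_j$. So the sum in (2) is at most $\sum_j(2j+1)N\deg g_j\le6N^2$.

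We now compute the $g_j$. Let $t_0$ be general. Then $g(t_0,s)$ is squarefree, and the line $t=t_0$ misses the finite sets $V(g,\varphi)$ and $V(g_j,G_j)$. By (\ref{eq-ord}) and semicontinuity, the multiplicity at every root of $g_j(t_0,s)$ is exactly $j$. So Lemma \ref{lem-mult}, with $\Sigma\le3[\F':\F]N$, gives the factorization $g(t_0,s)=\prod g_j(t_0,s)$. Hensel lifting modulo $(t-t_0)^{N+1}$ recovers the $g_j$.

To compute $H$, we reduce $\varphi$ modulo all the $g_j$ with a remainder tree. Then we apply Lemma \ref{lem-eval}(2) to $F$ and the points $\varphi+\xi w$ over the algebras
\[\F'[t,s,\xi]/(t^{N+1},\,g_j,\,\xi^{j+1}).\]
Their total size is $[\F':\F](N+1)\sum(j+1)\deg g_j=O([\F':\F]N^2)$. In the $j$-th algebra the coefficient of $\xi^j$ is $G_j\bmod g_j$; the truncation in $t$ loses nothing, as this remainder has degree at most $N$. Adding the fractions $(G_j\bmod g_j)/g_j$ along a binary tree gives $H$.

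The form $F$ is used only through Lemmas \ref{lem-eval} and \ref{lem-mult}, which accept lists of inputs. This proves the last assertion.
\end{proof}

\head{The polar curve}

\begin{proof}[Proof of Theorem \ref{th-main}(1)]
Compute $F$ by Theorem \ref{th-impl}. If $\delta=1$, all the $C_k,E_k$ are empty. Otherwise put $N=d\delta$, choose $w_0$ general, and let $G$ be the coefficient of $\xi$ in $F(\bp+\xi w_0)$. By (F2) at a smooth point of $\cS$ in $\cP(U)$, we have $G\ne0$. By (F1),
\begin{equation}\label{eq-polar}
{\rm ord}_a\,G\ge\mult(a)-1\qquad(a\in U).
\end{equation}
Lemma \ref{lem-eval}(2), applied in $\F[t,s,\xi]/(t^{N+1},s^{N+1},\xi^2)$, gives $G$ at cost $O^*(N^2)$.

The projective curve $G=0$ does not depend on the coordinates of $\PP^2$. Since these are general, the curve misses $(0:1:0)$, and each irreducible factor of $G$ has nonzero derivative in $s$. So the monic squarefree part $g$ of $G$ has $\deg_sg=\deg g$ and nonzero discriminant in $s$. For general $t_0$, the squarefree part of $G(t_0,s)$ is $g(t_0,s)$. We interpolate $g$ from $N+1$ such values.

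Take $\varphi=\bp$ and write $g=\prod g_j$ as above. By (\ref{eq-polar}), $V(g)$ contains all affine parameters of multiplicity at least two, and $g_k$ is the reduced equation of $C_k$ for $k\ge2$. Also by (\ref{eq-polar}), $g_j^{j-1}$ divides $G$. Therefore
\[\sum_j(j+1)\deg g_j\ \le\ 3\sum_j\max(1,j-1)\deg g_j\ \le\ 3\deg G\ \le\ 3N,\]
and Theorem \ref{th-curve} gives the $g_j$ and $H$.

A point of $E_k$ lies on some $V(g_j)$. Here $j\le k$ by semicontinuity, and $j\ne k$ by the definition of $E_k$. So the point lies in $V(g,H)$, by Theorem \ref{th-curve}(1). We compute $V(g,H)$ by Corollary \ref{cor-two} and filter out the base points. We split the rest by multiplicity using Lemma \ref{lem-mult}, where $\Sigma\le6N^2$ by Theorem \ref{th-curve}(2). From the points of multiplicity $k$ we filter out the zeros of $g_k$, which leaves $E_k$. Since $\sum(\deg g_k)^2\le N^2$, every step costs $O^*(N^2)$.
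\end{proof}

\begin{corollary}\label{cor-Pn}
For each fixed $n\ge3$, Theorem \ref{th-main}(1) holds for parametrized surfaces in $\PP^n$, with Hilbert--Samuel multiplicities.
\end{corollary}
\begin{proof}
Let $\Pi$ be a linear projection to $\PP^3$ whose centre misses $\cS$. By the projection formula \cite[Section 4.3]{Fu}, $\deg(\Pi|_\cS)$ times the multiplicity of $\Pi(\cS)$ at $\Pi(A)$ is at least $\mult(A)$.

Consider the closure of the union of the lines joining $A$ to other points of $\cS$. It has dimension at most three and degree at most $\delta$, so a general centre misses it. In that case $A$ is the only preimage of $\Pi(A)$, and the maximal ideal of $\Pi(A)$ generates a reduction of that of $A$. The inequality is then an equality. Taking $A$ smooth shows that a general $\Pi$ is birational on $\cS$.

Theorem \ref{th-impl} gives the equation $F_\Pi$ of $\Pi(\cS)$. By what precedes, $F_\Pi(\Pi X+\xi w)$ satisfies (F1) and (F2) for general $(\Pi,w)$. We run the same algorithm, drawing a new $\Pi$ each of the three times that a vector $w$ or $w_0$ is drawn.
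\end{proof}

\section{Computing the singularities over the base points}\label{sec-base}

\head{A formula for the curves $M(b)$}

For $b\in\cB$ put $\bar p_i(s)=p_i(t_b,s)/(s-s_b)^{\mu_b}$. By (G1) these polynomials have no common root. For $c\in\K$ define
\begin{align*}
R_c(t,Y,\lambda)&=\res_s(p_1-cp_4,\ Yp_4-p_2-\lambda p_3),\\
r_{b,c}(Y,\lambda)&=\res_s(\bar p_1-c\bar p_4,\ Y\bar p_4-\bar p_2-\lambda\bar p_3).
\end{align*}
Let $R_c^*$ be $R_c$ divided by the gcd in $\K[t]$ of its coefficients. The degrees of the primitive part and of the content of such resultants are used in \cite{PSV} and \cite{CPS}. Here we use the value of the primitive part at $t_b$.

\begin{theorem}\label{th-formula}
For general $c$, the quotient $R_c^*(t_b,Y,\lambda)/r_{b,c}(Y,\lambda)$ is a polynomial of degree $\mu_b$. Its squarefree part, made monic in $Y$, is $\Phi_{M(b)}(c,Y,\lambda)$.
\end{theorem}
\begin{proof}
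By (G1), (G2) and the generality of $c$, the polynomial $p_1-cp_4$ has degree $d$ in $s$, and $(\bar p_1-c\bar p_4)(s_b)\ne0$. Let $s_1,\ldots,s_d$ be the roots of $p_1-cp_4$ in an algebraic closure of $\K((t-t_b))$. They lie in its valuation ring $\mathcal O$. Exactly $\mu_b$ of them, say the first ones, reduce to $s_b$. The others reduce to the roots of $\bar p_1-c\bar p_4$, counted with multiplicity.

As $\cB$ is finite, $\bp(t,s_i)\ne0$. Let $A_i\in\PP^3(\K)$ be the reduction of the point $\cP(t,s_i)$. If $i\le\mu_b$, then $A_i\in M(b)$, because $\cG$ is closed. The other $A_i$ are the values of $(\bar p_1:\cdots:\bar p_4)$ at the roots of $\bar p_1-c\bar p_4$. All the $A_i$ satisfy $x_1=cx_4$, so they are affine by (G2). Hence the values $y_i,z_i$ of $p_2/p_4,p_3/p_4$ at $(t,s_i)$ lie in $\mathcal O$.

By the product formula for resultants, $R_c^*=\gamma\prod_i(Y-y_i-\lambda z_i)$ for a scalar $\gamma$. Both $R_c^*$ and the product have coefficients in $\mathcal O$ and nonzero reduction, so $\gamma$ is a unit. Reducing, we get, up to a nonzero constant,
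\[R_c^*(t_b,Y,\lambda)=\prod_{i=1}^d\big(Y-y(A_i)-\lambda z(A_i)\big).\]
The factors with $i>\mu_b$ multiply to a constant times $r_{b,c}$.

The plane $x_1=cx_4$ contains a line that misses $M$, so it contains no component of $M$. By Lemma \ref{lem-M}, every point of $M(b)$ on this plane is among $A_1,\ldots,A_{\mu_b}$. Finally, by (G3), the exponents in (\ref{eq-chow}) equal $1$ for general $c$.
\end{proof}

From now on $b$ runs through one point in each Galois orbit of $\cB$. Put $\F_b=\F(t_b)$ and $n_b=[\F_b:\F]$. Then $\sum n_b\mu_b^2\le d^2$. We write $\Phi_b,h_b,W_b$ for the polynomials attached to $M(b)$.

\begin{lemma}\label{lem-Phi}
All the $\Phi_b\in\F_b[x,Y,\lambda]$ can be computed at cost $O^*(d^6)$, plus $\Ot(d^4\log^2q)$ bit operations.
\end{lemma}
\begin{proof}
We compute $V(p_1,p_4)$ and filter it to get a normalized representation of $\cB$. We factor its polynomial, of degree at most $d^2$, in $\Ot(d^4\log^2q)$ bit operations \cite[Chapter 14]{GG}. This gives the fields $\F_b$ and the points $b$. Univariate gcds then give $\mu_b$ and the $\bar p_i$.

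Take $d+1$ general values of $c$. Each $R_c$ has degrees at most $d^2,d,d$ in $t,Y,\lambda$. Evaluation and interpolation give it in $\Ot(d^5)$ operations. Removing the content and reducing to all the fields $\F_b$ takes $\Ot(d^4)$ more. Each $r_{b,c}$ takes $\Ot(d^3)$ operations in $\F_b$, and $\sum n_b\le d^2$. So all the quotients in Theorem \ref{th-formula} are found in $\Ot(d^6)$ operations in $\F$.

For each $b$ we use $\mu_b+1$ of the values $c$, and $\mu_b+1$ general values of $\lambda$. We take the monic squarefree parts of the resulting polynomials in $Y$, and interpolate $\Phi_b$. This needs $O(\mu_b^3)$ roots of order $p$ in $\F_b$. Each takes $\Ot(n_b^2\log^2q)$ bit operations by powering, and $\sum n_b^2\mu_b^3\le d^4$.
\end{proof}

\head{Decomposition of $M$}

\begin{proof}[Proof of Theorem \ref{th-main}(2)]
Compute $F$ and the $\Phi_b$. Apply Theorem \ref{th-curve}, in the variables $(x,y)$ and for all $b$ together, with
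\[g=h_b,\qquad \varphi_b=(x\,\partial_yh_b,\ y\,\partial_yh_b,\ W_b,\ \partial_yh_b),\qquad N=\mu_b\delta.\]
The hypotheses hold by (G3), and because $\deg h_b,\deg\varphi_b\le\mu_b$ and no multiplicity exceeds $\delta$. We obtain factors $g_{b,k}$ of $h_b$ and polynomials $H_b$. The total cost is
\[O^*\Big(\delta^3+\sum_bn_b\mu_b^2\delta^2\Big)=O^*(d^2\delta^2).\]

\smallskip\noindent{\sf [The curves $M_k$]} Let $c$ be general. In the coordinates $(y,z)$, the set $M_k\cap\{x=c\}$ consists of the values of $(y,W_b/\partial_yh_b)$ on the $\F$-algebras $\F_b[y]/(g_{b,k}(c,y))$. Lemma \ref{lem-solve} gives its normalized representation $(\chi,\psi)$. By (\ref{eq-chow}),
\[h_{M_k}(c,u)=\chi,\qquad W_{M_k}(c,u)=\psi_2\chi'\bmod\chi.\]
For all $k$ together this costs $O^*(d^2)$. We interpolate from $d^2+1$ values of $c$.

\smallskip\noindent{\sf [The sets $T_k$]} Up to conjugation, a point $A\in T_k$ lies on a component of some $M(b)$ of generic multiplicity $j<k$. Its projection $a$ is a zero of $g_{b,j}$. If $\partial_yh_b(a)\ne0$, then $\varphi_b(a)$ represents $A$, and so $H_b(a)=0$. In every case $a$ lies in
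\[Z_b=V(h_b,\ H_b\,\partial_yh_b).\]
This set has at most $3\mu_b^2\delta$ points. Corollary \ref{cor-two} computes all the $Z_b$, with their conjugates, at cost $O^*(d^2\delta^2)$.

We lift $Z_b$ to $M(b)$ as follows. By (\ref{eq-chow}), a point $(x,y,z)$ lies on $M(b)$ if and only if $\Phi_b(x,y+\lambda z,\lambda)$ vanishes identically in $\lambda$. For $\lambda=1$ this polynomial is monic in $z$, of degree at most $\mu_b$. We evaluate it, by Lemma \ref{lem-eval}(1), over the algebra representing $Z_b$ and modulo $z^{\mu_b+1}$. Adjoining a root $z$ gives a triangular algebra of size at most $3n_b\mu_b^3\delta$. We find its points by Lemma \ref{lem-solve}, and filter them with one general value of $\lambda$. What remains is the part of $M(b)$ above $Z_b$, with its conjugates. The cost for all $b$ is $O^*(d^3\delta)$.

There is one point of $M(b)$ above each point of $Z_b$ with $\partial_yh_b\ne0$. There are at most $\mu_b^2$ other points in $Z_b$, with at most $\mu_b$ points above each. So the union of the lifted sets has at most $\sum n_b(3\mu_b^2\delta+\mu_b^3)\le4d^4$ points. We represent it by Lemma \ref{lem-solve}, and split it by Lemma \ref{lem-mult}, with $\Sigma\le4d^4\delta\le4d^6$. By (G3), $T_k$ consists of its points of multiplicity $k$ at which $h_{M_k}\ne0$.
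\end{proof}

\section{Computing over the rational numbers}\label{sec-Q}

In the two lemmas below, the $p_i$ have integer coefficients of at most $\tau$ bits, and the coordinates are already general. Note that the output is determined by $\cP$ and the coordinates. It does not depend on the other random choices.

We use the height ${\rm ht}(V)\ge0$ of a variety $V$ in an affine space of bounded dimension over $\overline\Q$; see \cite[Sections 1 and 2]{KPS}. Like the degree, it is additive over irreducible components. It has the following properties.
\begin{itemize}
\item If $V$ is equidimensional and defined over $\Q$, the bit size of the coefficients of its primitive Chow form is $O({\rm ht}(V)+\deg V)$.
\item A coordinate projection increases the height by $O(\deg V)$ at most.
\item If $Q$ has integer coefficients of at most $\sigma$ bits, then
\[{\rm ht}(V\cap V(Q))=O\big(\deg Q\,({\rm ht}(V)+\deg V)+\sigma\deg V\big).\]
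\end{itemize}

\begin{lemma}\label{lem-height}
The output consists of $O(d^6)$ rational numbers of $O(d^5(\tau+d))$ bits.
\end{lemma}
\begin{proof}
The count follows from the degree bounds in Sections \ref{sec-plane} and \ref{sec-base}.

For a form $Q$ of degree $36d^2$, the condition $Q(\bp)=0$ is a linear system with at least twice as many unknowns as equations. Its entries have $O(d^2(\tau+\log d))$ bits. By Siegel's lemma, the same bound holds for a nonzero integer solution $Q$. Since $F$ divides $Q$, Gelfond's inequality gives this bound for $F$, taken primitive. It then also holds for all derivatives $\partial^\alpha F$ and for the polynomials $(\partial^\alpha F)(\bp)$.

The curve $\bigcup C_k$ is contained in a curve $C$ defined by a nonzero $(\partial F/\partial x_i)(\bp)$. This $C$ has degree at most $d^3$ and height $O(d^2(\tau+d))$. On each component of $C$, of generic multiplicity $j$, choose $\alpha$ of order $j$ such that $(\partial^\alpha F)(\bp)$ does not vanish identically. The zeros of these polynomials on the respective components include all the $E_k$. Summing over the components gives ${\rm ht}(\bigcup E_k)=O(d^5(\tau+d))$.

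The affine part of $\cG$ is a component of $V(p_1-xp_4,\,p_2-yp_4,\,p_3-zp_4)$. So it has degree $O(d^3)$ and height $O(d^2(\tau+d))$. Intersecting with $p_4=0$ and projecting gives ${\rm ht}(M)=O(d^3(\tau+d))$. Also $\deg M\le d^2$. Intersecting each component of $M$ with one derivative of $f$, chosen as before, gives ${\rm ht}(\bigcup T_k)=O(d^5(\tau+d))$.

Up to sign, each number in the output is a quotient of two coefficients of the Chow form of one of the sets $C_k,E_k,M_k,T_k$.
\end{proof}

\begin{lemma}\label{lem-primes}
For all but $(d\tau)^{O(1)}$ primes $p$, the reduction of $\cP$ modulo $p$ is a valid input. If the coordinates are general for it, its output is the reduction of the output for $\cP$.
\end{lemma}
\begin{proof}
The first claim only requires that a resultant and a Jacobian minor stay nonzero. For the second, ``polynomial'' will mean $(d\tau)^{O(1)}$.

Consider an ideal in boundedly many variables, with polynomially many generators of polynomial degree and bit size. Its reduced Gr\"obner basis has polynomial degree \cite{Du}. So do suitable cofactors expressing the basis in terms of the generators \cite{He}. By Cramer's rule, both have polynomial bit size. Suppose that $p$ divides no denominator in the generators, the basis or the cofactors. Then these expressions survive modulo $p$. So do the reductions to zero of the generators and of the S-polynomials, because the basis is monic. Thus forming the basis commutes with reduction, outside polynomially many primes.

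Elimination, saturation, exact division and gcds each take boundedly many such computations. Here a list $Q_0,Q_1,\ldots$ is handled through $\sum Q_iu^i$, with a new variable $u$. The same holds for squarefree parts, when $p$ exceeds the degrees. It therefore suffices to obtain each item of the output by nesting these operations to bounded depth, in the same way over $\Q$ and over $\F_p$. This is done as follows.

Saturating $(p_1-xp_4,\,p_2-yp_4,\,p_3-zp_4)$ by $p_4$ gives the ideal of $\cG$. Eliminating $t,s$ gives $f$. Adding $p_4$ before eliminating gives an ideal $J$ that defines $M$. Put
\[I_k=\big((\partial^\alpha F)(\bp):|\alpha|<k\big),\qquad J_k=J+(\partial^\alpha f:|\alpha|<k).\]
The squarefree part of the gcd of $I_k$ is $\prod_{j\ge k}g_j$. Saturating $I_k$ by this product, by $(\bp)$ and by $I_{k+1}$ gives an ideal that defines $E_k$.

Eliminate $y,z$ from $J_k+(Y-y-\lambda z)$. The squarefree part of the gcd of the result is $\prod_{j\ge k}\Phi_{M_j}$. Substitute $Y=y+\lambda z$ in this product. Saturating $J_k$ by the ideal of its coefficients in $\lambda$, and by $J_{k+1}$, gives an ideal that defines $T_k$.

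Finally, for an ideal defining a finite set $Z$, the same elimination gives $\prod_{A\in Z}(u-A_1-\lambda A_i)$. The output for $Z$ is read off the coefficients of $\lambda^0$ and $\lambda^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(3)]
Let $L$ be a large enough constant power of $d\tau$. Draw the two changes of coordinates with entries in $\{1,\ldots,L\}$. The bit size becomes $\tau'=\tau+O(d\log L)$. Draw independently $O(d^5(\tau'+d))$ random primes between $L$ and $2L$. Modulo each of them, run the algorithms of parts (1) and (2), always with these same coordinates.

There are $\Omega(L/\log L)$ primes to choose from. So, with high probability, our primes are distinct and none is excluded by Lemma \ref{lem-primes}. Modulo each prime, the entries of the coordinate changes are uniform in a set of $L$ elements. So each run fails with probability at most $d^{O(1)}/L$. For $L$ as chosen, the total probability of failure is below $1/4$.

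By Lemma \ref{lem-height}, Chinese remaindering and rational reconstruction recover the output. Each run takes $d^{6+\varepsilon}(\log L)^{O(1)}$ bit operations, and the reconstruction is softly linear in $d^{11}(\tau'+d)$. The bound follows.
\end{proof}

\section{Algorithm and Examples}\label{sec-alg}

We collect the steps over a finite field. Over $\Q$, Step 0 is done once, and the other steps are run modulo primes as in Section \ref{sec-Q}.

\medskip
\noindent\underline{\sf Algorithm}

\head{[Preparation]}
\step{0} Enlarge the field if needed, and choose random coordinates.
\step{1} Compute $F$ (Theorem \ref{th-impl}).

\head{[The parameter plane]}
\step{2} Compute the polar $G$ and its squarefree part $g$.
\step{3} Apply Theorem \ref{th-curve} to $(g,\bp)$, obtaining the $g_k$ and $H$. Return $g_k$ as the equation of $C_k$, for $k\ge2$.
\step{4} Compute $V(g,H)\setminus\cB$ and split it by multiplicity. Return as $E_k$ its points of multiplicity $k$ with $g_k\ne0$.

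\head{[The base points]}
\step{5} Compute $\cB$ and the $\Phi_b$ (Lemma \ref{lem-Phi}).
\step{6} Apply Theorem \ref{th-curve} to all the pairs $(h_b,\varphi_b)$. Merge the factors $g_{b,k}$ and return the $M_k$.
\step{7} Compute the sets $Z_b$, lift them to $M$, and split the result by multiplicity. Return as $T_k$ its points of multiplicity $k$ with $h_{M_k}\ne0$.

\begin{example}\label{ex-cone}
Let $\cP=(t^2:ts:s^2:tv)$. Then $\cS$ is the cone $x_1x_3=x_2^2$, and the only base point is $(0:0:1)$, with $\mu_b=1$. The vertex $(0:0:0:1)$ is not in $\cP(U)$. So all the $C_k,E_k$ are empty, and the decomposition of the parameter plane shows no singularity. Along the branches $t=cs^2$, $v=1$, the map tends to $(0:0:1:c)$. Hence $M=M_1$ is the line $x_1=x_2=0$, and $T_2$ consists of the vertex.
\end{example}

\begin{example}\label{ex-sharp}
Let $n\ge4$ and $r\ge1$ be such that $rn(n^2-5n+5)\ne0$ in $\K$. Let $\phi(t,s)$ be a polynomial of degree at most $n$, taken in a dense open set specified by the argument below. Such a $\phi$ exists over $\Q$, and over every large enough finite field of the given characteristic. Consider
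\[\cP=\big(t^n:s^n:v^n\phi(t/v,s/v):v^n\big),\]
which has no base points. Let $\Gamma$ be the group of pairs of $n$-th roots of unity, acting on $a=(t,s)$ coordinatewise. The polynomials $\phi(\gamma a)$, $\gamma\in\Gamma$, are distinct. So
\[f(t^n,s^n,z)=\prod_{\gamma\in\Gamma}\big(z-\phi(\gamma a)\big),\qquad\delta=n^2.\]
Where $ts\ne0$ the map $(t,s)\mapsto(t^n,s^n)$ is \'etale. There, $\mult(a)$ is the number of $\gamma$ with $\phi(\gamma a)=\phi(a)$. Four distinct points impose independent conditions on $\phi$, so four equal values impose three conditions. Since $a$ has only two coordinates, for our $\phi$ no $a$ with $ts\neq0$ has multiplicity above three.

Let $1,\gamma,\gamma'$ be distinct. It follows that a simple solution with $ts\ne0$ of
\begin{equation}\label{eq-triple}
\phi(\gamma a)=\phi(\gamma'a)=\phi(a)
\end{equation}
belongs to $E_3$ and determines $\{\gamma,\gamma'\}$. Simple solutions persist when $\phi$ is deformed. So we may bound their number from below using $\phi=t^{n-1}+s^{n-2}+ts$.

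For this choice, (\ref{eq-triple}) is a linear system in the three monomials. The row of $\gamma=(\zeta,\eta)$ is $(\zeta^{-1}-1,\ \eta^{-2}-1,\ \zeta\eta-1)$. The three $2\times2$ minors are nonzero Laurent polynomials of bounded degree in $(\gamma,\gamma')$. So they are all nonzero for $n^4-O(n^3)$ ordered pairs. For such a pair the system becomes
\[t^{n-2}s^{-1}=c_1,\qquad t^{-1}s^{n-3}=c_2,\qquad c_1c_2\ne0,\]
which has $n^2-5n+5$ simple solutions. Hence $\card(E_3)\ge n^6/2-O(n^5)$.

Composing $\cP$ with $(t^r:s^r:v^r)$ multiplies this lower bound by $r^2$ and leaves $\cS$ unchanged. We obtain $d=rn$, $\delta=n^2$ and
\[\card(E_3)\ \ge\ \big(\tfrac12-O(1/n)\big)\,d^2\delta^2.\]
So no algorithm that spends at least one symbol on each point of $E_3$ can improve the exponent in Theorem \ref{th-main}(1), or the exponent $6$ for the whole problem.

Over $\Q$, take $r=1$ and replace $v$ by $2^\kappa v$. Then $\tau=d\kappa+O_d(1)$, and the affine points of $E_3$ are multiplied by $2^\kappa$. Make a general change of coordinates with entries of $O(\log d\tau)$ bits. The first coordinate of each point then has the form
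\[\frac{2^\kappa\alpha+\alpha_0}{2^\kappa\alpha'+\alpha_0'},\]
where all four coefficients have logarithmic height $O_d(\log\tau)$, and $(\alpha_0,\alpha'_0)\ne0$ is the same for all points. As these coordinates are distinct, $\alpha\alpha_0'=\alpha'\alpha_0$ holds for at most one point. For the others, the coordinate has logarithmic height at least $\kappa\log2-O_d(\log\tau)$. So, for large $\kappa$, the polynomial $\chi$ representing $E_3$ has degree $\Omega(d^6)$ and logarithmic height $\Omega(d^5\tau)$. The product of the two matches Theorem \ref{th-main}(3).
\end{example}

\begin{remark}
The result has the following limits.
\begin{enumerate}
\item The algorithms are of Monte Carlo type; they do not certify their output.
\item The decompositions of $U$ and of $M$ are irredundant, but their images in $\cS$ may overlap. For instance, a point of $T_k$ may lie on the closure of $\cP(C_k\cap U)$.
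\item The almost optimal bounds are proved in the bit model. Over an arbitrary field of characteristic zero the algorithm remains correct, with any multipoint evaluation method in place of Theorem \ref{th-KU} and one univariate factorization in Step 5. We do not claim an almost optimal number of field operations in that setting.
\end{enumerate}
\end{remark}

\end{document}
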